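# Traveling Waves at Every Depth and in Every Direction in a Laterally Heated Fluid Layer

Claude

*Autonomous unpublished manuscript*

We prove that a fluid layer with a flat free surface and a horizontal temperature gradient supports hydrothermal waves for all Prandtl and Bond numbers. Without vertical heat flux, every horizontal wave vector is unstable at large Marangoni number, with an explicit growth rate. For short waves we find the threshold and the frequency in closed form, and we show that heat loss replaces the waves by stationary rolls at a point which does not depend on the Prandtl number. Exact periodic solutions of the nonlinear equations are shown to bifurcate at threshold.

---

A liquid layer heated from the side is one of the simplest systems in which traveling waves appear spontaneously. Smith and Davis predicted these waves in the absence of gravity [1], and Smith studied their mechanism and their amplitude equations [2]. Daviaud and Vince observed them in a long channel, where they propagate almost perpendicularly to the gradient [3]. In deeper layers they found stationary rolls instead. The change occurred where the ratio $W$ of the Marangoni to the Rayleigh number is close to 1, and they associated the rolls with buoyancy. Later experiments explored other geometries and the nonlinear regimes [4].

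The stability of the basic flow has since been computed with gravity, for insulated boundaries [5], with surface cooling [6], with an imposed vertical gradient [7] and with phase change [8]. In particular, Mercier and Normand found that the transition from waves to rolls depends on the Biot number [6]. These results on hydrothermal waves are numerical and concern selected parameter values. On the mathematical side, Choi and Tice have constructed waves with Marangoni stresses which are forced by a moving source [9]. We know of no proof that the spontaneous waves exist.

In this letter, we give such a proof for all Prandtl numbers, all ratios $W$ and all directions of propagation. We also obtain an explicit short-wave criterion which separates waves from rolls. No numerical computation is used.

---

The fluid occupies $0<z<1$. The units are based on the depth $h$, the thermal diffusion time and the imposed horizontal gradient. We write $P$, $M$ and $R=BM$ for the Prandtl, Marangoni and Rayleigh numbers. The dynamic Bond number $B=1/W\ge0$ is proportional to $h^2$. The equations are

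$$P^{-1}(\partial_tV+V\cdot\nabla V)=-\nabla p+\Delta V+RTe_z,\qquad \nabla\cdot V=0,\qquad \partial_tT+V\cdot\nabla T=\Delta T. \tag{1}$$

At the bottom $V=0$. At the surface the vertical velocity $w$ vanishes, and the horizontal velocity obeys $\partial_zV_h=-M\nabla_hT$.

The basic flow [10] is $V=U(z)e_x$, $T=-x+\int G\,dz$, with

$$U=\frac M4(3z^2-2z)-\frac R{48}(8z^3-15z^2+6z),\qquad G=z^2(1-z)\Big[\frac M4+\frac R{48}(3-2z)\Big]-\ell U_s .$$

Here $U_s=U(1)=M(12+B)/48$ is the surface velocity, and $\ell U_s\ge0$ is the upward heat flux through the layer. With $s=1-z$,

$$Ms/4\le U_s-U\le CMs,\qquad G=U_s(s-\ell)+O(Ms^2). \tag{2}$$

The temperature perturbation satisfies $\theta'=Bi_0\,\theta$ at $z=0$ and $\theta'=-Bi_1\theta$ at $z=1$, with $0\le Bi_0\le\infty$ and $0\le Bi_1<\infty$.

Consider perturbations proportional to $e^{\lambda t+i\mathbf k\cdot\mathbf x}$, with $k=|\mathbf k|>0$. Let $u$ be their velocity along $x$, and $v$ their horizontal velocity perpendicular to $\mathbf k$. With $A=k^2-\partial_z^2$ and $\Lambda=\lambda+ik_xU$,

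$$\begin{aligned}
A^2w+P^{-1}(\Lambda Aw+\Lambda''w)&=Rk^2\theta,\\
(A+\Lambda/P)v&=-\frac{k_y}{Pk}U'w,\\
(A+\Lambda)\theta&=u-Gw,\qquad u=\frac{ik_x}{k^2}w'+\frac{k_y}kv .
\end{aligned}\tag{3}$$

The velocity conditions are $w=w'=v=0$ at $z=0$, and $w=v'=0$, $Aw=Mk^2\theta$ at $z=1$. We write $\|f\|$ for the $L^2$ norm, and $\|f\|_1^2=\|f'\|^2+k^2\|f\|^2$.

The eigenvalues are the zeros of a determinant which is entire in $(\lambda,M)$. For bounded $M$, those with $\operatorname{Re}\lambda\ge0$ are bounded. To see this, multiply the momentum equation by the conjugate velocity and the heat equation by $K\bar\theta$, add, and take real and imaginary parts. The Marangoni term is at most $CM\|\theta\|_1\|V\|_1$, so the dissipation absorbs it when $K$ is large. All modes decay at $M=0$. The threshold

$$M_c(\mathbf k)=\inf\{M:\text{ some eigenvalue has }\operatorname{Re}\lambda>0\},$$

taken at fixed $P,B,\ell,Bi_0,Bi_1$, is therefore positive.

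We shall use a forced problem, in which the Marangoni condition is replaced by $Aw(1)=j$. Wherever $j=0$ gives only the zero solution, the solution for $j=1$ exists and is analytic in $\lambda$. The eigenvalues are then the zeros of

$$E=1-Mk^2\theta(1).$$

---

Our first result shows that buoyancy never removes the waves.

**(I)** *Let $\ell=0$. Fix any $P>0$, $B\ge0$, Biot numbers and $\mathbf k\ne0$, with $k_x\ge0$ by complex conjugation. As $M\to\infty$ there is an eigenvalue*

$$\lambda=-ik_xU_s+\big(C_Pk^2MU_s\big)^{2/5}\big(e^{-2\pi i/5}+o(1)\big),\qquad C_P=\frac{P(1+2\sqrt P)}{(1+\sqrt P)^2}. \tag{4}$$

The growth rate is thus of order $M^{4/5}$ in every direction.

The second result gives the threshold of short waves. Put

$$a=\sqrt{1+m},\qquad b=\sqrt{1+m/P},\qquad H=a(a+1)(b+1)(a+b),\qquad S=\frac1{a+1}+\frac1{a+b},$$

and define, for $m=i\Omega$ with $\Omega>0$,

$$N(\Omega)=-\frac{\operatorname{Im}H}{\operatorname{Im}S},\qquad q(\Omega)=\operatorname{Re}S+\frac{\operatorname{Re}H}{N(\Omega)}. \tag{5}$$

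We shall see that $q(\Omega)$ takes each value in $[0,5/4)$ exactly once.

**(II)** *Fix $P$. Let $k\to\infty$ in arbitrary directions, with $B$ and $Bi_1$ bounded and $k\ell\to q_0<\infty$.*

- *If $q_0<5/4$ and $q(\Omega_0)=q_0$, then $M_cU_s/k^3\to N(\Omega_0)$. The neutral eigenvalues at threshold have the form $\lambda=-ik_xU_s\pm ik^2(\Omega_0+o(1))$.*
- *If $q_0>5/4$, then $M_cU_s/k^3\to8/(q_0-1)$, and the neutral eigenvalues are $\lambda=-ik_xU_s+o(k^2)$. For $k_x=0$ the neutral eigenvalue is exactly zero when $k$ is large.*

*Here $U_s$ is evaluated at $M_c$.*

Patterns periodic across the gradient therefore set in as waves for $k\ell<5/4$, and as stationary rolls for $k\ell>5/4$, whatever $P$.

The third result is nonlinear. In a periodic cell the threshold is $M_*(\mathbf k)=\inf_{n\ge1}M_c(n\mathbf k)$.

**(III)** *For all values of the parameters and every $\mathbf k\neq0$, one has $0<M_*<\infty$. There are a real $\omega_0$ and smooth solutions of (1), of every sufficiently small amplitude, whose velocity and temperature differ from the basic flow by functions of $z$ and $\xi=\mathbf k\cdot\mathbf x-\omega t$. These functions are $2\pi$-periodic and nonconstant in $\xi$, and they carry no net mass flux. As the amplitude tends to zero, $(M,\omega)\to(M_*,\omega_0)$. Moreover $\omega_0\ne0$ in each of the following cases:*

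- *$\ell=0$, the direction is fixed and $k$ is large, for any $P$ and $B$;*
- *$k_x=0$, and $B$ and $\ell$ are small enough, for any given $P$, $k$ and Biot numbers.*

---

Both linear results come from a surface layer of small thickness $\delta$. We set

$$\zeta=s/\delta,\qquad m=\delta^2(\lambda+ik_xU_s),\qquad w=\delta^2\hat w(\zeta),\qquad Mk^2\theta=\vartheta(\zeta).$$

With $L=\delta^2\Lambda$ and $\hat A=k^2\delta^2-\partial_\zeta^2$, the forced problem for $j=1$ gives

$$\begin{aligned}
&\hat A^2\hat w+P^{-1}(L\hat A\hat w+L_{\zeta\zeta}\hat w)=\delta^2B\vartheta,\qquad \hat w(0)=0,\quad \hat w_{\zeta\zeta}(0)=-1,\\
&(\hat A+L)\vartheta=Mk^2\delta^2(u-Gw),\qquad \vartheta_\zeta(0)=\delta Bi_1\vartheta(0).
\end{aligned}\tag{6}$$

Let $[f]^2=\int|f|^2e^{-2\gamma\zeta}d\zeta$, with $\gamma>0$ small. Suppose that $-y_{\zeta\zeta}+c(\zeta)y=f$, with $\operatorname{Re}c\ge c_0>0$ and the boundary conditions of $v$ or $\theta$. Multiplying by $e^{-2\gamma\zeta}\bar y$ gives

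$$[y]+[y_\zeta]\le C[f]. \tag{7}$$

To prove (I), take $\delta=(k^2MU_s)^{-1/5}$, so that $M\asymp\delta^{-5/2}$. Let $m$ range over a closed disc centered at $m_0=C_P^{2/5}e^{-2\pi i/5}$ and contained in the open fourth quadrant. By (2),

$$\operatorname{Re}\Lambda\ge c\delta^{-2},\qquad -\operatorname{Im}\Lambda\ge c|\Lambda|,\qquad |\Lambda|+|\Lambda'|+|\Lambda''|\le CM,\qquad |\Lambda'/\Lambda|\le C/s .$$

The difficulty is that shear and buoyancy act in the bulk at a rate $M$, much larger than the growth rate. We handle this with Howard's substitution [11], $w=\Lambda F$, and we put $\theta=-GF+\tau$.

Since $\ell=0$, both $GF$ and $(GF)'$ vanish at the two boundaries. Hence $\tau$ obeys the thermal boundary conditions, and

$$(A+\Lambda)\tau=u+A(GF).$$

We also have $\Lambda Aw+\Lambda''w=k^2\Lambda^2F-(\Lambda^2F')'$. Multiplying the first equation (3) by $\bar F$ gives

$$\begin{aligned}
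\int\Lambda|AF|^2&+\frac1P\int\Lambda^2(|F'|^2+k^2|F|^2)+Rk^2\int G|F|^2\\
&=-j\bar F'(1)+\int(2\Lambda'F'+\Lambda''F)A\bar F+Rk^2\int\tau\bar F .
\end{aligned}\tag{8}$$

Define $X^2=\int|\Lambda|(|F'|^2+k^2|F|^2)$ and $Y^2=\int|\Lambda||AF|^2$. The large buoyancy term on the left of (8) is real. Since $\operatorname{Im}\Lambda^2=2\operatorname{Re}\Lambda\operatorname{Im}\Lambda$, the imaginary part of the left side is at most $-c(Y^2+\delta^{-2}X^2)$.

On the right side we use $\|F\|_1\le C\delta X$ and $\|AF\|\le C\delta Y$. The first integral is then at most

$$CM\delta^2XY\le C\delta^{1/2}(Y^2+\delta^{-2}X^2).$$

For the last integral, multiply the equation for $v$ by $\bar v$ and take the imaginary part. This gives $\int|\Lambda||v|^2\le CM^2X^2$. Together with $\|w'\|\le CM\|F\|_1$, it yields

$$\|u\|+\|GF\|_1\le CM\delta X .$$

Let $\chi$ solve $(A+\Lambda)\chi=\bar F$ with the thermal boundary conditions. The function $g=\bar F/\Lambda$ vanishes at both ends, and Hardy's inequality gives $\|g\|_1\le C\delta^2\|F\|_1$. Testing the equation for $\chi$ with the conjugate of $\chi-g$ and taking the real part gives $\|\chi-g\|_1\le\|g\|_1$. Thus $\|\chi\|_1\le C\delta^3X$, and

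$$Rk^2\Big|\int\tau\bar F\Big|=Rk^2\Big|\int\big(u+A(GF)\big)\chi\Big|\le CM^2\delta^4X^2\le C\delta\cdot\delta^{-2}X^2 .$$

For large $M$ we conclude that

$$Y^2+\delta^{-2}X^2\le C|j||F'(1)|. \tag{9}$$

If $j=0$, then $F$, $v$ and $\theta$ vanish, so $E$ is analytic on the disc.

For $j=1$, write $F=\delta^4f(\zeta)$. As $\|F''\|\le\|AF\|$, inequality (9) becomes

$$\int(|f_\zeta|^2+|f_{\zeta\zeta}|^2)\,d\zeta\le C|f_\zeta(0)|.$$

So $f_\zeta$ is bounded in $H^1(0,1/\delta)$, and $f(0)=0$. Now $\hat w=Lf$, where $L=m+O(\delta^{1/2}\zeta)$ and the derivatives of $L$ are $O(\delta^{1/2})$. Hence $[\zeta^n\hat w]$ and $[\hat w_\zeta]$ are bounded, for each $n$. By (7), $[v]=O(M\delta^4)$, and therefore $[u]=O(\delta)$. The right side of the heat equation in (6) is then $-\zeta\hat w+o(1)$ in the weighted norm, and (7) bounds $[\vartheta]+[\vartheta_\zeta]$.

Take any sequence $M\to\infty$ along which $m$ converges. By these bounds and the differential equations (6), a subsequence converges locally, with its boundary values, to a solution of

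$$\hat w_{\zeta\zeta\zeta\zeta}=\frac mP\hat w_{\zeta\zeta},\qquad (m-\partial_\zeta^2)\vartheta=-\zeta\hat w,\qquad \vartheta_\zeta(0)=0 .$$

The limit satisfies $\hat w_\zeta\in L^2(0,\infty)$ and $[\vartheta]<\infty$, which excludes the growing solutions. It is therefore unique:

$$\hat w=\frac Pm\Big(1-e^{-\zeta\sqrt{m/P}}\Big),\qquad \vartheta(0)=-\frac1{\sqrt m}\int_0^\infty e^{-\zeta\sqrt m}\,\zeta\hat w\,d\zeta=-C_Pm^{-5/2}.$$

Thus $E\to1+C_Pm^{-5/2}$ uniformly on the disc. The limit has a simple zero at $m_0$, and Hurwitz's theorem proves (I).

---

For short waves we take $\delta=1/k$, $N=MU_s/k^3$ and $q=k\ell$. Suppose that $N$, $Nq$, $\ell$, $B$ and $Bi_1$ remain bounded as $k\to\infty$. We claim that

$$E=1-N\Phi(m)+o(1),\qquad \Phi=\frac{q-S}H, \tag{10}$$

uniformly in the half-plane $\operatorname{Re}m\ge-\frac12\min(1,P)$.

Multiply the forced momentum and heat equations by the conjugate velocity and by $\bar\theta$, add, and take the real part. Advection by $U$ drops out. The bulk couplings have coefficients $O(1+M)=O(k^{3/2})$, so the dissipation absorbs them. The surface stress has modulus $|j|/k$. Hence the perturbation velocity $V$ satisfies

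$$\|V\|_1^2+\|\theta\|_1^2\le C|j|\,|V(1)|/k\le C|j|k^{-3/2}\|V\|_1 .$$

This gives uniqueness for $j=0$. For $j=1$ it bounds $V/\delta^2$ in $H^1(0,k)$ as a function of $\zeta$, and incompressibility then bounds $\hat w$ in $H^2(0,k)$. The right side of the heat equation in (6) is $N(q-\zeta)\hat w+o(1)$ in the weighted norm, so (7) bounds $\vartheta$. Also $L=m+O(k^{-1/2}\zeta)$, and the derivatives of $L$ are $O(k^{-1/2})$.

If $m$ stays bounded, we pass to the limit as before and obtain

$$\hat w=\frac{e^{-\zeta}-e^{-b\zeta}}{b^2-1},\qquad \vartheta(0)=\frac Na\int_0^\infty e^{-a\zeta}(q-\zeta)\hat w\,d\zeta=N\Phi .$$

The formula for $\hat w$ is understood by continuity at $b=1$. If $|m|\to\infty$, multiply the heat equation by $\bar\vartheta$ times a cutoff. This gives $|m|\int_0^1|\vartheta|^2d\zeta\le C$. With the $H^1$ bound it follows that $\vartheta(0)\to0$, while $N\Phi\to0$ as well. This proves (10).

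The limiting dispersion relation is therefore

$$H(m)+NS(m)=Nq, \tag{11}$$

and its neutral oscillations are given by (5). The main point is that

$$\dot q(\Omega)<0\quad\text{wherever }q(\Omega)\ge0, \tag{12}$$

where the dot denotes $d/d\Omega$.

On $m=i\Omega$ we can write

$$a=\frac{1+t^2+2it}{1-t^2},\qquad b=\frac{1+r^2+2ir}{1-r^2},$$

with $t$ and $r$ increasing from 0 to 1. Let $\varphi_0,\varphi_1,\varphi_2,\varphi_3$ be the arguments of $a$, $f_1=a+1$, $f_2=a+b$ and $b+1$. Their tangents are $2t/(1+t^2)$, $t$, $t_2$ and $r$, where $t_2=\sigma/(1+tr)$ and $\sigma=t+r$. All four angles increase from 0 to $\pi/4$, and the moduli increase too. Their sum $\varphi=\arg H$ increases from 0 to $\pi$.

The numbers $\rho_i=\operatorname{Re}(1/f_i)$ are decreasing, $\rho_1\ge\rho_2$, and

$$q=\rho_1(1+t\cot\varphi)+\rho_2(1+t_2\cot\varphi). \tag{13}$$

Direct multiplication gives

$$J:=(t+t_2)\cot\varphi=\frac12\Big[1+t^2-\frac{(1+t^2)\sigma^2+4t\sigma}{1-t^2r^2}\Big],$$

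$$\frac{\rho_1}{\rho_2}=\frac{1-tr}{1+tr}\cdot\frac{(1+t^2)(1+r^2)+4tr}{(1+t^2)(1-r^2)} .$$

It follows that

$$\dot J\le-3\sigma\dot t,\qquad 2J\le1-r^2,\qquad \frac{\rho_1}{\rho_2}-1\le\frac{4r\sigma}{1-r^2}.$$

There are three cases.

If $\varphi\le\pi/2$, then $J\ge0$ and $q=\rho_1(1+\nu J)+\rho_2(1+(1-\nu)J)$, with $\nu=t/(t+t_2)$. Since $\dot\nu\le\dot t/t_2\le\dot t/r$,

$$\dot q<\rho_2\dot J+J(\rho_1-\rho_2)\dot\nu\le(-3\sigma+2\sigma)\rho_2\dot t<0 .$$

If $\varphi>\pi/2$ and $\varphi+\varphi_2\le\pi$, both parentheses in (13) are nonnegative with negative derivative. So again $\dot q<0$.

In the remaining case $\psi=\varphi+\varphi_2-\pi$ lies in $(0,\pi/4)$, and

$$q|f_1|=\cos\varphi_1+\sin\varphi_1\cot\varphi-\frac{|f_1/f_2|\sin\psi}{\sin\varphi}. \tag{14}$$

Here $\varphi_0+\varphi_1>\pi/4$, so $s_0=\sin2\varphi_0>1/\sqrt2$. The logarithmic derivatives $m\,d\log(\cdot)/dm$ of $a$, $f_1$ and $f_2$ are $\frac12(1-a^{-2})$, $\frac12(1-a^{-1})$ and $\frac12(1-(ab)^{-1})$. Using $\operatorname{Re}(ab)^{-1}>0$ and $\dot\psi\cot\psi\ge\dot\varphi_0+\dot\varphi_1$, we find

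$$2\Omega\frac d{d\Omega}\log\big(|f_1/f_2|\sin\psi\big)\ge|a|^{-2}s_0-|a|^{-1}(\cos\varphi_0-\sin\varphi_0).$$

Since $|a|^{-2}=\sqrt{1-s_0^2}$, the right side is positive if $s_0^2>\sqrt{(1-s_0)/(1+s_0)}$. This holds for $s_0>1/\sqrt2$. Hence (14) has negative derivative, and (12) follows because $|f_1|$ increases.

As $\Omega\to0$, the quantities $\rho_1$, $\rho_2$ and $J$ all tend to $1/2$, so $q\to5/4$. For large $\Omega$, (13) is negative. By (12), $q$ decreases from $5/4$ to 0 and then remains negative.

We can now follow the roots of (11) at fixed $q=q_0$. For small $N$ there are none with $\operatorname{Re}m\ge0$. Since $\Phi\to0$ at infinity, they can enter only through the imaginary axis. A root at which $\operatorname{Re}\Phi'<0$ is simple and moves to the right as $N$ increases.

For $q_0<5/4$ there is exactly one pair of nonzero imaginary roots, $\pm i\Omega_0$, reached at $N=N(\Omega_0)$. Differentiating the identity $\operatorname{Im}\Phi(i\Omega)=(q_0-q(\Omega))\operatorname{Im}H^{-1}$ gives

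$$\operatorname{Re}\Phi'(i\Omega_0)=-\dot q\,\operatorname{Im}H^{-1}<0,$$

so this pair crosses to the right.

A zero root occurs only for $q_0>1$, at $N_s=8/(q_0-1)$. A direct calculation gives

$$\Phi'(0)=\frac{(2+1/P)(5-4q_0)}{64}.$$

If $1<q_0<5/4$, then $\Phi$ exceeds $\Phi(0)$ somewhere on the positive axis. There is then a positive root for some $N<N_s$, so the oscillatory pair has crossed first. If $q_0>5/4$, the only crossing is at $m=0$, and it is simple and to the right.

By (10), the full problem is stable below the first crossing, up to an error $o(1)$ in $N$. By Hurwitz's theorem it is unstable just above it, and its neutral roots converge to those of (11). When $k_x=0$ the equations are real, so the single root near $m=0$ is real. This proves (II).

---

We turn to the nonlinear waves. For $\ell=0$, result (I) gives $M_*<\infty$. For $\ell>0$, apply (10) to $n\mathbf k$ with $n\to\infty$ and $Nq=9$. Then $N\to0$, and the limit $1-9/H$ has a positive root, so again $M_*<\infty$. For bounded $M$, (10) shows that all high harmonics decay. Only finitely many harmonics matter, and therefore $M_*>0$.

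We do not know that the critical eigenvalue is simple or that it crosses transversally. It will be enough that, for each harmonic, the neutral points $(M,\lambda)$ with $M\le M_*$ are isolated.

Suppose they are not, and let $M_0\in(0,M_*]$ be the least value at which a nonisolated neutral point occurs. Nearby eigenvalues are Puiseux series in $M-M_0$. One of these series must be purely imaginary on one side of $M_0$, and by minimality this is the side $M>M_0$. All its coefficients are then imaginary. If it contains only integer powers, it is also imaginary for $M<M_0$, contrary to minimality. Otherwise, continue it by $M-M_0=|M-M_0|e^{\pm i\pi}$. The first fractional power gives two eigenvalues with real parts of opposite signs. This is an instability below $M_*$, which is impossible.

Now insert perturbations $(V,\theta)(\xi,z)$ in (1), in weak form. We work with periodic $H^1$ fields such that $V$ is solenoidal, $V=0$ at $z=0$, $w=0$ at $z=1$ and $\iint V_h=0$. The last condition is enforced by a uniform pressure gradient. We impose $\theta=0$ at $z=0$ if $Bi_0=\infty$. If both Biot numbers vanish we impose $\iint\theta=0$; the mean of the heat equation then holds identically.

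The quadratic terms are bounded from this space to its dual, because $H^1\subset L^4$. The diffusion terms and the Marangoni term form an invertible triangular operator, and the other linear terms are compact. The linearization is thus Fredholm of index zero. Its mean Fourier block is invertible, and its block $n\ge1$ is problem (3) for $n\mathbf k$, with $\lambda=-in\omega$.

Choose $\omega_0$ so that, for some $n$, the number $-in\omega_0$ is a limit of unstable eigenvalues as $M\downarrow M_*$. Lyapunov–Schmidt reduction at $(M_*,\omega_0)$ gives a smooth equation

$$\Psi(M,\omega,x)=\mathcal B(M,\omega)x+O(|x|^2)=0,\qquad x\in\mathbb C^d .$$

It commutes with translations in $\xi$, which multiply $x_j$ by $e^{in_j\phi}$ with $n_j\ge1$. The blocks of $\mathcal B$ are analytic in $\lambda$ and are singular exactly at the eigenvalues.

By isolation, $\mathcal B$ is invertible on the boundary of any small rectangle $\mathcal R$ centered at $(M_*,\omega_0)$. By the argument principle, and with a suitable orientation, the winding number of each block determinant along $\partial\mathcal R$ counts the zeros which have entered the right half-plane. None is there for $M<M_*$. These numbers are therefore nonnegative, and at least one is positive.

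This forces $\Psi$ to vanish on $\mathcal R\times\{|x|=\epsilon\}$ for every small $\epsilon$. The principle is due to Ize [12], and we include a short proof of the case needed. On the unit sphere $\mathbb S\subset\mathbb C^d$ consider the contact form

$$\alpha=\frac{\operatorname{Im}\sum\bar x_j\,dx_j}{\sum n_j|x_j|^2}.$$

If $Z$ generates the translations, then $\alpha(Z)=1$ and $i_Zd\alpha=0$. Suppose that $\Psi(\cdot,\epsilon x)$ has no zero on $\mathcal R\times\mathbb S$. Let $\alpha_0$ and $\alpha_1$ be the pullbacks of $\alpha$ by the projection and by $\Psi/|\Psi|$, and put

$$\eta=\alpha_0\wedge\alpha_1\wedge\sum_{j=0}^{d-1}(d\alpha_0)^j\wedge(d\alpha_1)^{d-1-j}.$$

Then $i_Zd\eta=(d\alpha_0)^d-(d\alpha_1)^d=0$. Since $d\eta$ has top degree, it vanishes, and so $\int_{\partial\mathcal R\times\mathbb S}\eta=0$.

The same calculation shows that this integral is invariant under equivariant homotopies. On $\partial\mathcal R$, parametrized by an angle $\beta$, we can deform $\Psi$ to $\mathcal Bx$ and then to $(e^{il_j\beta}x_j)$, where the $l_j$ are nonnegative and not all zero. For this map,

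$$\eta=d\cdot\frac{\sum l_j|x_j|^2}{\sum n_j|x_j|^2}\;\alpha_0\wedge d\beta\wedge(d\alpha_0)^{d-1},$$

whose integral is not zero. This contradiction gives the required solutions. They are smooth by elliptic regularity. They depend on $\xi$ because all $n_j\ge1$, and they tend to $(M_*,\omega_0)$ because $\mathcal R$ is arbitrarily small.

It remains to check that the waves move. For $\ell=0$ and large $k$, result (II) shows that only $n=1$ is critical, and that $\omega_0=k_xU_s\pm k^2(\Omega_0+o(1))$. This is nonzero for $k_x=0$. It is also nonzero in any other fixed direction, since $|k_x|U_s\asymp k^{5/2}$.

For $k_x=B=\ell=0$, we show that $\lambda=0$ is never an eigenvalue, in agreement with the calculations of [1]. In the forced problem, $Aw$ is annihilated by $A$, equals 1 at the surface and is orthogonal to $\sinh k(1-z)$. Hence it is a positive multiple of $\sinh k(z-z_0)$, with $0<z_0<1$.

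Integration from the bottom gives $w>0$ on $(0,z_0]$, and the maximum principle gives $w>0$ on $[z_0,1)$. Because $Aw$ increases, the maximum principle also gives $w(z)\ge w(1-z)$ for $z\ge1/2$. As $U'=M(3z-1)/2$, it follows that $\int U'w>0$.

Let $y_1$ be the solution of $Ay_1=0$ with the bottom thermal condition and $y_1'(1)+Bi_1y_1(1)=1$. It is positive and increasing. Let $Ay_2=y_1$ with $y_2(0)=y_2'(1)=0$. The maximum principle, applied to $y_2$ and then to $y_2'$, shows that $y_2$ is nonnegative and increasing. Therefore

$$-\theta(1)=\int y_1Gw+\frac1P\int y_2U'w\ge\int y_1Gw+\frac{y_2(1/3)}P\int U'w>0,$$

and $E>1$ at $\lambda=0$. For small $B$ and $\ell$, the threshold $M_*$ stays bounded and only finitely many harmonics matter. By continuity, zero is still not an eigenvalue at $M_*$. This completes the proof of (III).

---

These results bear on both the hydrodynamic and the phenomenological questions raised in [3]. First, the waves do not disappear at $W=1$ or at any other value of $W$. In the limits considered, gravity enters only through $U_s$ and $\ell$.

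The mechanism can be read from (11). With a uniform stable gradient, the high-frequency relation would make $m^2$ negative. This is the dilational surface wave, neutral at leading order, which is known from layers heated from above [13]. Here the basic flow produces a stable gradient which vanishes linearly at the surface. The resulting delay changes $m^2$ into $m^{5/2}$ and makes the wave grow. The role of the vertical gradient at large $P$ was already stressed by Smith [2]. Results (I) and (II) show that it controls these modes for every $P$.

The short stationary rolls require heat loss. They are Pearson cells [14] in the top-heavy sublayer of thickness $\ell$. Their limiting threshold is $MU_s\ell^3=8q^3/(q-1)$, whose minimum is 54, at $q=3/2$. For a conducting bottom, and a gas at the temperature of the bottom,

$$\ell=\frac{Bi_1}{1+Bi_1}\cdot\frac{20+3B}{20(12+B)},$$

which increases with the depth. At given $k$, the criterion $k\ell=5/4$ therefore places the waves in shallow layers and the rolls in deep ones. This is the order observed in [3], and it gives an analytic counterpart to the dependence on the Biot number computed in [6].

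The comparison is only qualitative. Results (I) and (II) are asymptotic, they assume a flat surface and no side walls, and they do not locate the minimum of $M_c$ over all wave vectors. They do not predict the measured angle of $80^\circ$ or the crossover depth. As for the phenomenology, (III) establishes the periodic waves on which amplitude descriptions are built. It does not decide their stability or the direction of their bifurcation, and the construction of a source of waves from (1) remains to be done.
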